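\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\,\mathrm{d}}

\title{Global convergence in the SIR model with vaccination rate
given by the Preisach operator: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider an SIR model in which the vaccination rate depends on the history
of the infection through the Preisach hysteresis operator. Kopfov\'a,
N\'ab\v elkov\'a, Rachinskii and Rouf showed that, for $R_0>1$, all trajectories
converge to endemic equilibrium states if the hysteresis loops are convex and
sufficiently narrow. We give a short proof of this theorem, which rests on one
energy balance and two comparison arguments for a scalar equation. The convexity
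assumption is not needed, and the admissible relative width of the loops is
given by a simple formula that does not involve the Preisach density.
\end{abstract}

\section{Introduction}

The SIR model with births, deaths and a constant vaccination rate has simple
dynamics. When the basic reproduction number $R_0$ exceeds one, a Lyapunov
function of Volterra type shows that all positive solutions approach the endemic
equilibrium (Korobeinikov and Wake 2002).

The picture changes if the population reacts to the epidemic and its reaction has
memory. An intervention that is switched on and off at two different levels of
infection can sustain periodic outbreaks (Chladn\'a et al.\ 2020). When the
switching levels vary across the population, the total response is described by
the Preisach operator, and the endemic equilibria form a continuum (Pimenov et
al.\ 2012; Rachinskii and Rouf 2021).

Kopfov\'a et al.\ (2021) studied the case where this operator determines the
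vaccination rate. Their main theorem (Theorem~2 of the arXiv version, whose
numbering we use) asserts that if $R_0>1$, the hysteresis loops are convex, and
their relative width $L$ is small enough, then there are no periodic solutions
and each trajectory tends to an endemic equilibrium. The proof first reduces the
problem to the exclusion of simple cycles by means of a Poincar\'e--Bendixson
type alternative. It then attaches a Lyapunov function to each of the two
branches of a hypothetical cycle, estimates the increments of these functions
using the convexity of their level sets, and bounds the cycle away from both
coordinate axes. Guan et al.\ (2022) extended the method of branchwise Lyapunov
functions to a hysteretic transmission rate. We know of no other proof of the
theorem.

Here we work with one functional along an arbitrary trajectory. The relays feed
energy into this functional, and the demographic terms dissipate it. While the
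infected density rises from $a$ to $b$, the relays with both thresholds in
$[a,b]$ supply at most $(L/\beta)(b-a)\ln(b/a)$, and the dissipation is at least
$(\mu/24\delta)(b-a)\ln(b/a)$, where $\beta,\mu,\delta$ are the rates of the
model. Since the two bounds have the same form, they can be compared without any
a priori information about the trajectory. For small $L$ the total dissipation is
finite, and convergence follows.

Several ingredients are borrowed. The plan of weighing dissipation against the
area of hysteresis loops is due to Kopfov\'a et al.\ (2021), and our
Lemma~\ref{l1} adapts the comparison of ascending arcs from the proof of their
Theorem~1. The functional is a Volterra function plus the standard Preisach
potential (Brokate and Sprekels 1996; Krej\v c\'\i\ 1996), written in the
variable $\ln I$. Lemma~\ref{l2} uses the classical device of a lower barrier
(Protter and Weinberger 1967). The new steps are the choice of this barrier and
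its combination with a count of relay switchings. Apart from the standard
well-posedness of the model, no outside result is used.

Sections 2 and 3 fix the model and the notation. The theorem is stated and
discussed in Section 4 and proved in Section 5.

\section{Model}

The densities $I$ and $S$ of infected and susceptible individuals obey
\begin{equation}\label{sir}
\dot I=\beta IS-\delta I,\qquad
\dot S=\mu-(\beta I+v(t)+\mu)S.
\end{equation}
Here $\beta>0$ is the transmission rate, $\mu>0$ is the birth and death rate,
$\delta>\mu$ is the sum of the recovery and death rates, and $v(t)\ge0$ is the
vaccination rate. The domain
\[
\mathfrak D=\{(I,S):\ I>0,\ S>0,\ I+S\le1\}
\]
is positively invariant, because $\dot I/I$ is bounded, $\dot S>0$ for $S=0$, and
$\dot I+\dot S<0$ for $I+S=1$. All trajectories below start in $\mathfrak D$.

To each point $\alpha=(\alpha_1,\alpha_2)$ of the triangle
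$\Pi=\{0\le\alpha_1<\alpha_2\le1\}$ we assign a \emph{non-ideal relay} with state
$\nu_\alpha(t)\in\{0,1\}$ (off or on). The state satisfies the compatibility
condition
\begin{equation}\label{comp}
\nu_\alpha(t)=0\ \text{ if }\ I(t)\le\alpha_1,\qquad
\nu_\alpha(t)=1\ \text{ if }\ I(t)\ge\alpha_2,
\end{equation}
and it changes only when \eqref{comp} forces it to. Thus a relay switches on only
at the level $I=\alpha_2$ and off only at the level $I=\alpha_1$. The initial
state $\alpha\mapsto\nu_\alpha(0)$ is any measurable function compatible with
$I(0)$. The vaccination rate is the output of the \emph{Preisach operator},
\begin{equation}\label{pre}
v(t)=v_{nat}+\iint_\Pi q(\alpha)\,\nu_\alpha(t)\dd\alpha,
\end{equation}
where $v_{nat}\ge0$ and the density $q\ge0$ is bounded and measurable.

\section{Preliminaries}

\subsection{Trajectories and equilibrium states}

For a bounded density, the Preisach operator maps continuous inputs to continuous
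outputs and is Lipschitz continuous in the uniform norm (Krasnosel'skii and
Pokrovskii 1989). By the Picard argument, each initial state therefore generates
a unique solution of \eqref{sir}, \eqref{pre} for $t\ge0$, and $I,S$ are
continuously differentiable. Convergence of a trajectory means convergence of the
triplet $(I,S,\nu)$ in $\mathbb R^2\times L_1(\Pi)$.

An \emph{endemic equilibrium} is a constant solution $(I^*,S^*,\nu^*)$ with
$I^*>0$. Equivalently, $\nu^*$ is compatible with $I^*>0$ and
\begin{equation}\label{eq}
S^*=\frac\delta\beta=\frac{\mu}{\beta I^*+v^*+\mu},
\end{equation}
where $v^*$ is the value of \eqref{pre} at $\nu^*$. We assume that
\begin{equation}\label{R0}
R_0:=\frac{\beta\mu}{\delta(\mu+v_{nat})}>1,
\end{equation}
which implies $S^*<1$.

\subsection{Width of hysteresis loops}

If the input oscillates periodically between $a$ and $b$, then the descending and
ascending branches of the loop differ at the level $y$ by the weight of the
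relays with $a\le\alpha_1<y<\alpha_2\le b$. Hence the maximal ratio of the width
of a loop to its length is
\begin{equation}\label{L}
L=\sup_{0\le a<y<b\le1}\ \frac1{b-a}\int_y^b\!\!\int_a^y
q(\alpha_1,\alpha_2)\dd\alpha_1\dd\alpha_2 .
\end{equation}
This is the quantity $L$ of Kopfov\'a et al.\ (2021).

\section{Main Result}

\subsection{A sufficient condition for global convergence}

\begin{theorem}\label{t}
Assume \eqref{R0} and
\begin{equation}\label{small}
L<\frac{\beta\mu}{24\,\delta}.
\end{equation}
Then each trajectory of system \eqref{sir}, \eqref{pre} converges to an endemic
equilibrium. In particular, the system has no nonconstant periodic solutions.
\end{theorem}

\subsection{Discussion}

Theorem~\ref{t} contains Theorem~2 of Kopfov\'a et al.\ (2021) and does not
require their convexity assumption (A). It also covers the whole explicit range
of $L$ obtained in their proof. Indeed, the estimates in their Section~5 exclude
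cycles only if $L<\rho_1\beta\mu/(8\sqrt2\,\delta)$, where their constant
$\rho_1$ depends on $q$ and is smaller than $e^{-\delta/\mu}<e^{-1}$. As
$8\sqrt2\,e>24$, this implies \eqref{small}. For the rates of their numerical
example, $\mu=0.0006$, $\delta=0.6$, $\beta=10.8$, the factor $e^{-\delta/\mu}$
equals $e^{-1000}$, while \eqref{small} reads $L<4.5\cdot10^{-4}$.

We have not tried to optimize the constant $24$. The Poincar\'e--Bendixson type
alternative for arbitrary $L$ (their Theorem~1) is neither used nor reproved
here.

\section{Proof of Theorem \ref{t}}

Fix a trajectory and put
\[
x=\ln I\le0,\qquad z=1-\frac{S^*}{S},\qquad m=\frac\mu\delta<1,\qquad
g=m-\frac{\mu+v}{\beta},
\]
\[
H(z)=S-S^*-S^*\ln\frac S{S^*}=S^*\Big(\frac z{1-z}+\ln(1-z)\Big)\ge0 .
\]
Since $H_z=S^*z/(1-z)^2$, the function $H$ is strictly increasing and convex on
$[0,1)$. From $\dot x=\beta(S-S^*)$ and $\mu/S=\beta m(1-z)$ we get
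\begin{equation}\label{basic}
\frac{d}{dt}H(z)=(S-S^*)\frac{\dot S}{S}=(g-I-mz)\,\dot x .
\end{equation}

If $S=S^*$ and $\dot S=0$ at some moment, then the trajectory is at an endemic
equilibrium and stays there by uniqueness. So we may assume that all zeros of
$S-S^*$ are simple. Then a bounded time interval contains finitely many of them,
and $I$ reverses its direction at each one.

We call a time interval $[s,t]$ a \emph{rise} from $a=I(s)$ to $b=I(t)$ if
$S>S^*$ on $(s,t)$. On a rise we take $x$ as the independent variable and denote
$d/dx$ by a prime, so that $I'=I$. Equation \eqref{basic} becomes
\begin{equation}\label{rise}
\big(H(z)\big)'+mz+I=g .
\end{equation}
As $z$, $I$ and $g$ are continuous, $H(z)$ is a $C^1$ function of $x$ up to the
endpoints. No relay switches off during a rise, so \emph{$g$ is nonincreasing on
each rise}.

\subsection{Upward passages are monotone}

\begin{lemma}\label{l1}
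Let $s<t$ and $I(s)<I(\tau)<I(t)$ for all $\tau\in(s,t)$. Then $[s,t]$ is a rise.
\end{lemma}

\begin{proof}
Put $a=I(s)$. A rise begins at the moment $s$. Suppose that it ends before $t$,
at a level $c<I(t)$. Consider the first subsequent maximal rise that goes above
$c$. It starts at a level $c_0\in(a,c)$. We compare the two rises at equal levels
$y\in[c_0,c]$ and mark them by the indices $1$ and $2$.

Let a relay be on at the level $y$ of the first rise. Then either
$\alpha_2\le y$, or the relay was on already at the moment $s$. In the latter
case $\alpha_1<a$, so it stays on throughout $[s,t]$. In both cases it is on at
the level $y$ of the second rise. Thus $g_2\le g_1$, and \eqref{rise} gives
\[
\big(H(z_2)-H(z_1)\big)'\le-m(z_2-z_1)<0
\qquad\text{wherever } H(z_2)>H(z_1).
\]
At the level $c_0$ we have $H(z_2)=0\le H(z_1)$. Hence $H(z_2)\le H(z_1)$ at all
levels up to $c$. But at the level $c$ we have $z_1=0<z_2$, a contradiction.
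\end{proof}

\subsection{Estimation of the dissipation}

\begin{lemma}\label{l2}
On each rise from $a$ to $b$,
\[
\int z\dd x\ \ge\ \frac1{24}\,(b-a)\ln\frac ba .
\]
\end{lemma}

\begin{proof}
Put $\Delta=b-a$ and $\ell=\ln(b/a)$. Since $b\le1$, we have
$\Delta\le\min\{1,\ell\}$. Define the barrier
\[
\zeta=\tfrac14\,\theta\,(b-I),\qquad\text{where}\quad
\theta=\frac{x-\ln a}{\ell}\in[0,1].
\]
It vanishes at both endpoints and satisfies
\[
0\le\zeta\le\frac\Delta4,\qquad
0\le H_z(\zeta)\le\frac{16}{9}\zeta\le\frac\Delta2,\qquad
\zeta'\ge-\frac I4,\qquad
\zeta''=-\frac I4\Big(\frac2\ell+\theta\Big).
\]
Let $G=(H(\zeta))'+m\zeta+I$ be the left side of \eqref{rise} evaluated at
$\zeta$. By the convexity of $H$,
\[
G'\ \ge\ H_z(\zeta)\,\zeta''+m\zeta'+I\ \ge\ -\tfrac38I-\tfrac14I+I>0 .
\]
Therefore $g-G$ is strictly decreasing.

We claim that $z\ge\zeta$. Otherwise, as $z\ge0=\zeta$ at both endpoints, there
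is an interval $(x_1,x_2)$ on which $z<\zeta$, with $z=\zeta$ at $x_1$ and $x_2$.
The derivative of $H(z)-H(\zeta)$ is then nonpositive at $x_1$ and nonnegative at
$x_2$. By \eqref{rise}, it equals $g-G$ at both points, which contradicts the
strict decrease of $g-G$.

Finally, $I=a^{1-\theta}b^{\theta}\le(1-\theta)a+\theta b$, so that
$z\ge\zeta\ge\frac14\theta(1-\theta)\Delta$. Integration with
$\mathrm{d}x=\ell\dd\theta$ gives the bound $\Delta\ell/24$.
\end{proof}

\subsection{Energy balance}

Let $N_\alpha(T)$ be the number of times the relay $\alpha$ switches on during
$(0,T]$. For $\alpha_1>0$, the function $\nu_\alpha\ln(I/\alpha_1)$ is
nonnegative by \eqref{comp}. Between switchings its time derivative is
$\nu_\alpha\dot x$. It is continuous when the relay switches off, and it jumps by
$\ln(\alpha_2/\alpha_1)$ when the relay switches on. Hence
\begin{equation}\label{relay}
\Big[\nu_\alpha\ln\frac I{\alpha_1}\Big]_0^T
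=\int_0^T\nu_\alpha\dot x\dd t+N_\alpha(T)\ln\frac{\alpha_2}{\alpha_1}.
\end{equation}
Put $p=m(1-1/R_0)>0$, so that $g=p-\beta^{-1}\iint_\Pi q\nu_\alpha\dd\alpha$, and
define
\[
W=H(z)+I-p\ln I+\frac1\beta\iint_\Pi q\,\nu_\alpha\ln\frac I{\alpha_1}\dd\alpha,
\qquad
D(T)=\int_0^T z\dot x\dd t .
\]
All four terms of $W$ are nonnegative, and the integral is finite because $q$ is
bounded. Also, $z\dot x=\beta(S-S^*)^2/S\ge0$. We integrate \eqref{basic} over
$[0,T]$ and add \eqref{relay} integrated over $\Pi$ with the weight $q/\beta$.
The result is
\begin{equation}\label{balance}
W(T)+mD(T)=W(0)+\frac1\beta\iint_\Pi q\,N_\alpha(T)
\ln\frac{\alpha_2}{\alpha_1}\dd\alpha .
\end{equation}

Let $[a_k,b_k]$ be the ranges of $I$ on the maximal rises within $[0,T]$. Between
two consecutive switchings-on of a relay, $I$ falls to $\alpha_1$ and returns to
$\alpha_2$. By Lemma~\ref{l1}, the passage from the last visit to $\alpha_1$ to
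the arrival at $\alpha_2$ is a rise. A relay switches on at most once per maximal
rise, so
\[
N_\alpha(T)\le1+\#\{k:\ a_k\le\alpha_1<\alpha_2\le b_k\}.
\]
Writing $\ln(\alpha_2/\alpha_1)=\int_{\alpha_1}^{\alpha_2}\mathrm{d}y/y$ and
using \eqref{L}, we find
\[
\iint\limits_{a_k\le\alpha_1<\alpha_2\le b_k}\!\!\! q\ln\frac{\alpha_2}{\alpha_1}\dd\alpha
=\int_{a_k}^{b_k}\Big(\int_y^{b_k}\!\!\int_{a_k}^y q\dd\alpha_1\dd\alpha_2\Big)
\frac{\mathrm{d}y}{y}
\ \le\ L\,(b_k-a_k)\ln\frac{b_k}{a_k}.
\]
By Lemma~\ref{l2}, the sum of the right sides over $k$ is at most $24L\,D(T)$.
Thus \eqref{balance} implies
\begin{equation}\label{final}
W(T)+\Big(m-\frac{24L}\beta\Big)D(T)\ \le\
W(0)+\frac1\beta\iint_\Pi q\ln\frac{\alpha_2}{\alpha_1}\dd\alpha .
\end{equation}
The right side is finite and independent of $T$, and the coefficient of $D(T)$ is
positive by \eqref{small}. Hence $W$ and $D$ are bounded on $[0,\infty)$.

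\subsection{Convergence}

Suppose that $\liminf I<a<b<\limsup I$ for some $a$ and $b$. By Lemma~\ref{l1},
there are infinitely many disjoint rises from $a$ to $b$. By Lemma~\ref{l2}, each
adds at least the same positive amount to $D$, which is impossible. So $I$ has a
limit $I^*$, and $I^*>0$ because $-p\ln I\le W$ is bounded.

Since $I$ converges, each relay switches finitely many times. By dominated
convergence, $\nu$ tends in $L_1(\Pi)$ to a state $\nu^*$, and $v$ tends to the
corresponding value $v^*$. The state $\nu^*$ is compatible with $I^*$, except
possibly on the null set where $\alpha_1=I^*$ or $\alpha_2=I^*$. The second
equation of \eqref{sir} is linear in $S$ and its coefficient converges, so
$S\to\mu/(\beta I^*+v^*+\mu)$. This limit equals $S^*$, because
$\dot x=\beta(S-S^*)$ and $x$ is bounded. Thus \eqref{eq} holds, and the
trajectory converges to the endemic equilibrium $(I^*,S^*,\nu^*)$.
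\hfill$\Box$

\section{Conclusions}

For the SIR model with a Preisach vaccination rate and $R_0>1$, we proved that
each trajectory settles at an endemic equilibrium whenever the relative width of
the hysteresis loops is less than $\beta\mu/(24\delta)$. The shape of the loops
plays no role, nor do the total weight of the relays and the Lipschitz constant
of the operator. The reason is that the vaccination rate cannot decrease while
the infection grows. This forces a definite amount of dissipation on every rise,
and narrow loops cannot compensate for it. Recurrent outbreaks in this model
therefore require loops of relative width at least $\beta\mu/(24\delta)$.

\begin{thebibliography}{99}

\bibitem{BS} Brokate M, Sprekels J (1996) Hysteresis and Phase Transitions.
Springer, New York.

\bibitem{C} Chladn\'a Z, Kopfov\'a J, Rachinskii D, Rouf SC (2020) Global
dynamics of SIR model with switched transmission rate. J Math Biol
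80:1209--1233.

\bibitem{G} Guan R, Kopfov\'a J, Rachinskii D (2022) Global stability of SIR
model with heterogeneous transmission rate modeled by the Preisach operator.
arXiv:2201.05722.

\bibitem{K} Kopfov\'a J, N\'ab\v elkov\'a P, Rachinskii D, Rouf SC (2021)
Dynamics of SIR model with vaccination and heterogeneous behavioral response of
individuals modeled by the Preisach operator. J Math Biol 83:11;
arXiv:2007.04425.

\bibitem{KW} Korobeinikov A, Wake GC (2002) Lyapunov functions and global
stability for SIR, SIRS, and SIS epidemiological models. Appl Math Lett
15:955--960.

\bibitem{KP} Krasnosel'skii MA, Pokrovskii AV (1989) Systems with Hysteresis.
Springer, Berlin.

\bibitem{Kr} Krej\v c\'\i\ P (1996) Hysteresis, Convexity and Dissipation in
Hyperbolic Equations. Gakk\=otosho, Tokyo.

\bibitem{P} Pimenov A, Kelly TC, Korobeinikov A, O'Callaghan MJA, Pokrovskii AV,
Rachinskii D (2012) Memory effects in population dynamics: spread of infectious
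disease as a case study. Math Model Nat Phenom 7(3):204--226.

\bibitem{PW} Protter MH, Weinberger HF (1967) Maximum Principles in Differential
Equations. Prentice-Hall, Englewood Cliffs.

\bibitem{RR} Rachinskii D, Rouf S (2021) Dynamics of SIR model with heterogeneous
response to intervention policy. arXiv:2103.07989.

\end{thebibliography}

\end{document}
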